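\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}

\title{A short proof of the $\bigO(1/\eps)$ bound\\
in online weighted throughput maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted jobs with deadlines are released over time and can be run preemptively
on unrelated machines. An online scheduler earns the weight of every job that
it finishes on time. Eberle proved that a non-migratory scheduler can be
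$\bigO(\frac1\eps)$-competitive if the window of each job is at least $1+\eps$
times as long as its processing time on any eligible machine. This order is
optimal for deterministic algorithms.

We give a short, self-contained proof of her theorem by means of a different
algorithm. A job reserves an interval that begins after a small delay, and it is
admitted if its weight is at least twice the damage it could do to earlier
reservations. The analysis consists of one double count and one integral. It
yields the ratio $\frac8\eps+\bigO(\log\frac1\eps)$ for small $\eps$, and it
applies directly to an optimum that may migrate jobs.
\end{abstract}

\section{Introduction}

In online weighted throughput maximization, $n$ jobs compete for $m$
\emph{unrelated} machines. The scheduler learns of job $j$ at its \emph{release
date} $r_j$. At that moment it is told the \emph{deadline} $d_j$, the
\emph{weight} $w_j>0$, and the \emph{processing time} $p_{ij}\in(0,\infty]$ on
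each machine $i$. Machine $i$ is \emph{eligible} for $j$ if $p_{ij}<\infty$.

Jobs can be preempted and resumed. A machine runs at most one job at a time, and
a job occupies at most one machine at a time. If $j$ spends $q_{ij}$ time units
of its \emph{window} $[r_j,d_j)$ on machine $i$, then it is \emph{completed} if
$\sum_i q_{ij}/p_{ij}\ge1$. A schedule is \emph{non-migratory} if each job uses
only one machine. The goal is to maximize the total weight of the completed
jobs. An online algorithm is \emph{$c$-competitive} if it earns at least a
$\frac1c$-fraction of the offline optimum on every instance. We write
$w(S):=\sum_{j\in S}w_j$ for a set $S$ of jobs.

Without further assumptions, no bounded competitive ratio is
possible~\cite{Baruah92,CanettiI98}. It is therefore customary to require a
\emph{slack} $\eps>0$, known to the algorithm:
\begin{equation}\label{eq:slack}
  d_j-r_j\ \ge\ (1+\eps)\,p_{ij}
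  \qquad\text{whenever machine $i$ is eligible for job $j$.}
\end{equation}
An instance with slack $\eps>1$ also has slack $1$, and $\bigO(\frac1\eps)$ is
then read as $\bigO(1)$. So we assume $\eps\le1$ throughout.

Eberle~\cite{Eberle24} showed that the competitive ratio $\bigO(\frac1\eps)$ is
achievable under~\eqref{eq:slack}. The purpose of this note is to prove her
theorem with an argument that fits on about one page.

\subsection*{Related work}

Lucier et al.~\cite{LucierMNY13} obtained the ratio $\bigO(\frac1{\eps^2})$ on
identical machines. For unit weights, Chen et al.~\cite{ChenEMSS20} proved that
the best deterministic ratio on one machine is $\Theta(\frac1\eps)$, and Eberle,
Megow, and Schewior~\cite{EberleMS23} extended the upper bound to unrelated
machines.

The closest work is~\cite{Eberle24}, which contains the only earlier proof of
the weighted $\bigO(\frac1\eps)$ bound that we know. Its algorithm compares a
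candidate with the running job, using one of three rules according to their
relative sizes. The analysis has two parts. The first shows that half of the
admitted weight is completed. It merges jobs in a minimal counterexample and
checks, case by case, that the merged job is still admitted. The second bounds
the optimum by the admitted weight. It uses density levels, a covering of time by
shifted copies of processing intervals, and separate estimates for small and
large blocking jobs. We keep this division into two parts. We also owe
to~\cite{Eberle24} the insight that small and large intruders must be treated
differently.

The preprint of~\cite{Eberle24} also states the bound against a migratory
optimum, appealing to a constant-factor comparison between the migratory and the
non-migratory optimum. Such a comparison holds on identical
machines~\cite{KalyanasundaramP01}. On unrelated machines, Karakostas and
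Kolliopoulos~\cite{KarakostasK26} show that without slack the two optima can
differ by a factor $\Omega(\sqrt n)$, and they list Eberle's guarantee there as
one against the non-migratory optimum. Our proof needs no such comparison.

Several of our ingredients are known from other settings. Accepting an item that
weighs twice as much as the items it conflicts with is familiar from interval
scheduling~\cite{Woeginger94} and streaming matching~\cite{FeigenbaumKMSZ05}.
Giving priority to the item accepted last is typical of local-ratio
algorithms~\cite{BarNoyBFNS01}, and a delayed last-in-first-out rule is used for
a different objective in~\cite{BenderCT06}. Borodin, He, and
Mottu~\cite{BorodinHM26} study jobs that are announced in advance by a time
proportional to their size; our delay creates such a notice out of the slack.
Bounding the optimum by a price for each machine and time is the dual-fitting
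method of~\cite{LucierMNY13,AzarKLMNY15}. None of the results of these papers is
used in our proof.

\subsection*{Our results}

We prove the following explicit form of Eberle's theorem.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$. For weighted throughput maximization on unrelated machines
with slack $\eps$, there is a deterministic non-migratory online algorithm whose
competitive ratio is at most
\[
  \frac8\eps+16\ln\frac1\eps+35\ \le\ \frac{43}{\eps}.
\]
This holds even against an optimal schedule that uses migration.
\end{theorem}

The theorem thus gives an $\bigO(\frac1\eps)$-competitive algorithm both in the
model without migration and in the model with migration. For comparison, the
constants in the preprint of~\cite{Eberle24} multiply out to
$\frac{768}\eps+386$.

The simplification comes from the admission rule, which is a \emph{sum} over all
earlier jobs that a candidate might disturb. Each admitted job can then be
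accounted for on its own, however the jobs are nested. This removes the merging
argument, the density levels, the covering, and the case distinctions.

\subsection*{Why tolls are capped and reservations are delayed}

Consider one machine, and suppose that an admitted job $j$ can afford to lose
$\frac\eps2p_j$ units of time. A later job $k$ uses up at most a
$\frac{2p_k}{\eps p_j}$-fraction of this buffer. It is natural to charge $k$ the
same fraction of $w_j$ as a \emph{toll}, and to admit $k$ if $w_k$ is at least
twice the sum of its tolls. We add two features to this rule: the toll is capped
at $w_j$, and $k$ waits for $\frac\eps2p_k$ time units before it starts.

The following examples, which are not needed for the proof, show the purpose of
each feature. In both, every window has length exactly $(1+\eps)p_j$, so a job
can be admitted only at its release date. A job $0$ with $p_0=w_0=1$ is admitted
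at time $0$ and holds the machine until time $1+\eps$.

\begin{example}[No cap; adapted from~\cite{Eberle24}]
At time $\frac12$, a job of size $\frac1\eps$ and weight $\frac1{\eps^2}$
arrives. Its uncapped toll is $\frac2{\eps^2}$, so it is turned away, and the
ratio is at least $\frac1{\eps^2}$. The toll is excessive because job $0$ can be
lost only once.
\end{example}

\begin{example}[No delay]
At time $\frac12$, jobs $k=1,\dots,N$ of weight $1$ and size
$p_k=(1+\frac1\eps)^k$ arrive. If jobs start at once, then each of them owes job
$0$ the capped toll $1$ and is turned away. Yet all $N$ can be completed in order
of size, as $p_1+\dots+p_k\le(1+\eps)p_k$. With the delay, job $0$ is no obstacle
to any job of size at least $\frac4\eps$.
\end{example}

\section{The toll algorithm}

A job $k$ is \emph{available} for machine $i$ at time $\tau$ if it has not been
admitted to any machine and
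\[
  r_k\ \le\ \tau\ \le\ d_k-(1+\eps)p_{ik}.
\]
If it is \emph{admitted} to $i$ at such a time, we set $a_k:=\tau$ and give it
the \emph{reservation}
\[
  R_k:=\Big[a_k+\frac\eps2p_{ik},\ e_k\Big),
  \qquad\text{where } e_k:=a_k+(1+\eps)p_{ik}.
\]
The reservation lies in the window of $k$ and has length $(1+\frac\eps2)p_{ik}$.
Reservations on the same machine may overlap.

\paragraph{Scheduling routine.}
At time $t$, machine $i$ considers the unfinished jobs admitted to it whose
reservations contain $t$, and runs the one that was admitted last. If there is
none, it idles. The resulting schedule is feasible and non-migratory.

\paragraph{Admission routine.}
Let $k$ be available for $i$ at time $\tau$. Its \emph{conflict set} consists of
the jobs on $i$, finished or not, whose reservations end after that of $k$ would
begin:
\[
  K_{ik}(\tau):=\Big\{j\text{ admitted to $i$ so far}\ :\
  e_j>\tau+\frac\eps2p_{ik}\Big\}.
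\]
The \emph{toll} that $k$ owes to a job $j$ admitted to $i$ is
\[
  c_{jk}:=w_j\cdot\min\Big\{1,\ \frac{2p_{ik}}{\eps p_{ij}}\Big\}.
\]
Job $k$ \emph{passes the test} on $i$ if
\begin{equation}\label{eq:test}
  w_k\ \ge\ 2\sum_{j\in K_{ik}(\tau)}c_{jk}.
\end{equation}
Jobs are admitted as soon as they pass, one at a time and in any order. The
conflict sets are updated after each admission.

To carry this out, we run the tests at \emph{events}. These are the release
dates and the times $e_j-\frac\eps2p_{ik}$ at which an admitted job $j$ leaves
the conflict set of a waiting job $k$. There are at most $n+n^2$ events, and the
algorithm can recognize each of them when it occurs. Algorithm~\ref{alg:toll}
gives a summary.

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Toll algorithm}\label{alg:toll}
\textbf{Scheduling routine} (machine $i$, time $t$): run the last-admitted
unfinished job $j$ on $i$ with $t\in R_j$, if there is one.\;
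\smallskip
\textbf{Admission routine} (event at time $\tau$):\;
\While{some job $k$ is available for some machine $i$ and
satisfies~\eqref{eq:test}}{
  admit $k$ to $i$\;
  $a_k\leftarrow\tau$;\quad $e_k\leftarrow\tau+(1+\eps)p_{ik}$;\quad
  $R_k\leftarrow[\tau+\frac\eps2p_{ik},\,e_k)$\;
}
\end{algorithm}

Let $J_i$ be the set of all jobs admitted to machine $i$, let
$J:=\bigcup_iJ_i$, and let $F\subseteq J$ be the set of completed jobs. About the
other jobs we need only the following fact.

\begin{observation}\label{obs:rejected}
If $x\notin J$ is available for $i$ at time $\tau$, then
$w_x<2\sum_{j\in K}c_{jx}$, where
$K=\{j\in J_i: a_j\le\tau \text{ and } e_j>\tau+\frac\eps2p_{ix}\}$.
\end{observation}

Indeed, at the last event $\tau'\le\tau$, job $x$ was available for $i$ because
$r_x$ is an event. It failed the test when the loop stopped at $\tau'$, and its
conflict set has not changed since.

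\subsubsection*{Roadmap of the analysis}

Section~\ref{sec:completed} shows that the tolls of the admitted jobs pay for all
admitted jobs that are lost. Section~\ref{sec:optimum} turns the tolls of the
rejected jobs into prices on machine time, and these prices bound the optimum.
Theorem~\ref{thm:main} is the product of the two estimates.

\section{Completed weight vs.\ admitted weight}\label{sec:completed}

\begin{theorem}\label{thm:completed}
The toll algorithm satisfies $w(F)\ge\frac12w(J)$.
\end{theorem}

A job is lost only if later jobs exhaust its buffer, and then they have paid its
full weight in tolls.

\begin{proof}
For $k\in J$, let $K_k$ be its conflict set at the moment of its admission.

Consider a job $j\in J_i\setminus F$. Throughout $R_j$, machine $i$ runs either
$j$ or a job admitted after $j$. Let $L_j$ be the set of these later jobs that
run during $R_j$. As $R_j$ has length $(1+\frac\eps2)p_{ij}$ and $j$ runs for
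less than $p_{ij}$, we have $\sum_{k\in L_j}p_{ik}>\frac\eps2p_{ij}$. Nonnegative
numbers with sum at least $1$ still have sum at least $1$ after each is capped at
$1$. Hence
\[
  \sum_{k\in L_j}c_{jk}
  \ =\ w_j\sum_{k\in L_j}\min\Big\{1,\frac{2p_{ik}}{\eps p_{ij}}\Big\}
  \ \ge\ w_j .
\]
Each $k\in L_j$ runs before $e_j$, so $a_k+\frac\eps2p_{ik}<e_j$, and therefore
$j\in K_k$. Summing over all lost jobs and applying~\eqref{eq:test}, we get
\[
  w(J\setminus F)
  \ \le\ \sum_{j\in J\setminus F}\ \sum_{k\in L_j}c_{jk}
  \ \le\ \sum_{k\in J}\ \sum_{j\in K_k}c_{jk}
  \ \le\ \frac12\,w(J). \qedhere
\]
\end{proof}

\section{Admitted weight vs.\ optimal weight}\label{sec:optimum}

Fix an optimal schedule, with migration allowed, and let $\opt$ be the set of
jobs that it completes.

\begin{theorem}\label{thm:optimum}
The toll algorithm satisfies
$w(\opt)\le\big(\frac4\eps+9+4\ln\frac8{\eps^2}\big)\,w(J)$.
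\end{theorem}

\paragraph{Proof idea.}
We put a price on machine time so that no rejected job is worth the time it
needs. Every admitted job $j$ contributes to this price the tolls that it
demands, per unit of processing. A job that conflicts with $j$ and extends a
distance $u$ beyond $e_j$ has size $\Omega(u)$. By the cap, its toll per unit of
processing is $\bigO(w_j/u)$. By the delay, $u$ is $\bigO(p_{ij}/\eps)$. So the
contribution of $j$ is a plateau followed by a short hyperbolic tail.

\medskip
Formally, for $j\in J_i$ we define
\[
  b_j(t):=
  \begin{cases}
    \dfrac{4w_j}{\max\{t-e_j,\ \eps p_{ij}\}}
      &\text{if } a_j\le t<e_j+\frac8\eps p_{ij},\\[2ex]
    0&\text{otherwise.}
  \end{cases}
\]
The \emph{price} of machine $i$ at time $t$ is $\beta_i(t):=\sum_{j\in J_i}b_j(t)$.
The function $b_j$ is constant on $[a_j,e_j+\eps p_{ij})$, an interval of length
$(1+2\eps)p_{ij}$. Thus,
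\begin{equation}\label{eq:area}
  \int b_j(t)\,dt
  \ =\ 4w_j\bigg(\frac{1+2\eps}{\eps}
       +\int_{\eps p_{ij}}^{8p_{ij}/\eps}\frac{du}{u}\bigg)
  \ =\ \Big(\frac4\eps+8+4\ln\frac8{\eps^2}\Big)\,w_j .
\end{equation}

\begin{lemma}\label{lem:price}
If $x\notin J$ and machine $i$ is eligible for $x$, then
$\beta_i(t)\ge w_x/p_{ix}$ for all $t\in[r_x,d_x)$.
\end{lemma}

\begin{proof}
Let $\tau:=\max\{r_x,\ t-(1+\eps)p_{ix}\}$. Then
$\tau\le t\le\tau+(1+\eps)p_{ix}$, and $x$ is available for $i$ at time $\tau$
by~\eqref{eq:slack}. Let $K$ be the set from Observation~\ref{obs:rejected}.
Every $j\in K$ satisfies $a_j\le\tau$ and $e_j>\tau+\frac\eps2p_{ix}$, which
gives
\[
  t-e_j<\Big(1+\frac\eps2\Big)p_{ix}\le2p_{ix}
  \qquad\text{and}\qquad
  \frac\eps2p_{ix}<e_j-a_j\le2p_{ij}.
\]
It follows that $a_j\le t<e_j+\frac8\eps p_{ij}$ and that
\[
  b_j(t)\ \ge\ \frac{4w_j}{\max\{2p_{ix},\ \eps p_{ij}\}}
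  \ =\ \frac{2c_{jx}}{p_{ix}}.
\]
Summing over $j\in K$ and using Observation~\ref{obs:rejected} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimum}]
For $x\in\opt\setminus J$ and a machine $i$ eligible for $x$, let
$T_{ix}\subseteq[r_x,d_x)$ be the set of times at which the optimal schedule runs
$x$ on $i$, and let $|T_{ix}|$ be its total length. For all other machines, let
$T_{ix}:=\emptyset$. Since $x$ is completed, Lemma~\ref{lem:price} yields
\[
  w_x\ \le\ \sum_{i=1}^m|T_{ix}|\,\frac{w_x}{p_{ix}}
  \ \le\ \sum_{i=1}^m\int_{T_{ix}}\beta_i(t)\,dt .
\]
For a fixed machine $i$, the sets $T_{ix}$ are disjoint. Therefore
\[
  w(\opt)\ \le\ w(J)+w(\opt\setminus J)
  \ \le\ w(J)+\sum_{i=1}^m\int\beta_i(t)\,dt
  \ =\ w(J)+\sum_{j\in J}\int b_j(t)\,dt ,
\]
and~\eqref{eq:area} finishes the proof.
\end{proof}

\subsection*{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
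By Theorems~\ref{thm:completed} and~\ref{thm:optimum}, and since $8\ln8<17$,
\[
  w(\opt)\ \le\ \Big(\frac8\eps+18+8\ln\frac8{\eps^2}\Big)\,w(F)
  \ \le\ \Big(\frac8\eps+16\ln\frac1\eps+35\Big)\,w(F).
\]
As $\ln\frac1\eps\le\frac1\eps-1$, the last factor is at most
$\frac{24}\eps+19\le\frac{43}\eps$.
\end{proof}

\section{Conclusion}

One additive admission test suffices for the optimal order $\frac1\eps$ on
unrelated machines. Summed over the admitted jobs, the test bounds the weight
that the algorithm loses. Integrated along an optimal schedule, it bounds the
weight that the algorithm turns away. The second step uses only that each machine
runs one job at a time, so the guarantee persists even if the optimum may run a
job on several machines at once.

We have not optimized the leading constant $8$. Our argument also does not
address the question, raised in~\cite{Eberle24}, of whether two or more identical
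machines admit a ratio of $o(\frac1\eps)$.

\end{document}
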